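\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Chainmail links and the complexity of recognizing $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is coNP-hard to decide whether a triangulated rational homology 3-sphere is an $L$-space, and NP-hard to decide whether it carries a co-oriented taut foliation. The proof turns a Boolean formula into a surgery on a flat augmented chainmail link. If the formula is unsatisfiable, then deletion and contraction show that the surgery is an $L$-space. If it is satisfiable, then a satisfying assignment gives a taut foliation.
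\end{abstract}

\maketitle

\section{Introduction}

A rational homology 3-sphere $Y$ is an {\it $L$-space} if $\dim \widehat{HF}(Y;\mathbb{F}_2)=|H_1(Y;\Z)|$ \cite{OSlens}. Such a manifold has no co-oriented taut foliation \cite{OSgenus,Bowden,KR}. For irreducible $Y$, the $L$-space conjecture \cite{BGW,Juhasz} asserts the equivalence of three conditions: $Y$ is not an $L$-space, $Y$ has a co-oriented taut foliation, and $\pi_1(Y)$ is left-orderable.

Sarkar and Wang gave an algorithm for recognizing $L$-spaces \cite{SW}, and the method of Agol and Li decides whether there is a taut foliation \cite{AL}. This leaves the question of whether either problem can be solved efficiently. Calegari's problem list asks for an effective test for taut foliations in the hyperbolic case \cite{CalProblems}. Dunfield's census of some 300,000 manifolds avoids the general algorithms and searches for certificates instead \cite{Dunfield}. One might hope that short certificates always exist, as they do for the Thurston norm \cite{Lackenby} and for both answers to the unknotting problem (see \cite{BS} for the present state of such results). The closest lower bounds that we know are the NP-completeness of knot genus in 3-manifolds \cite{AHT} and of finding a taut angle structure \cite{BurtonSpreer}. The first concerns a chosen knot and the second a chosen triangulation. We know of no earlier hardness result for recognizing $L$-spaces or for the existence of taut foliations.

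Agol produced many $L$-spaces by surgery on Polyak's chainmail links, which are associated to weighted planar graphs \cite{Agol}. His idea, which develops an argument of Ozsv\'ath and Szab\'o for alternating links \cite{OSdouble}, is that a graph, its deletion along an edge and its contraction along that edge give three manifolds in an exact triangle. When the vertex weights are non-negative, the orders of the first homology groups add, and induction applies. Nie later showed that the resulting groups are not left-orderable \cite{Nie}.

Our main result is that recognizing $L$-spaces is coNP-hard, and that deciding the existence of a co-oriented taut foliation is NP-hard (Theorem \ref{main} and Corollary \ref{hard}). Consequently, $L$-spaces cannot all have polynomial certificates unless $\mathrm{NP}=\mathrm{coNP}$. The reason is that Agol's induction runs through exponentially many minors, and so can perform an exhaustive search. We allow vertices of weight $-1$, and add singular fibers to keep the determinants positive. The induction then succeeds provided that no connected set of vertices has total weight $\le -2$. In the other direction, we construct a taut foliation from a suitable tree of weight $-2$. Finally we encode satisfiability in the existence of such a tree.

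When the whole graph is a tree, our manifolds are links of surface singularities up to orientation. For these the alternative between $L$-spaces and foliations is a theorem of N\'emethi \cite{Nemethi}. The hardness comes from the cycles of the graph. Our foliations start from a fiber surface cut along arcs, as in work of Roberts \cite{Roberts}; see \cite{Santoro,MZ} for other constructions on link surgeries. The examples contain Seifert fibered pieces, so we do not obtain hardness for hyperbolic manifolds. We also prove nothing about left-orderability.

{\bf Background:} We assume Kirby calculus and the basic language of foliations and of complexity theory. Foliations are $C^0$, and {\it taut} means that every leaf meets a closed transversal. Floer homology enters only through the three statements in Section \ref{facts}.

\section{Chainmail links}

\subsection{Weighted graphs}

\begin{definition}
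A {\it weighted graph} is a finite graph $G\subset S^2$, possibly with loops and multiple edges, together with integers $\nu(v)\ge -1$ and $k(v)\ge 3$ for each vertex $v$, and an integer $\rho(e)\ge 1$ for each edge $e$. A set $S$ of vertices is {\it light} if it induces a connected subgraph and $\nu(S)=\sum_{v\in S}\nu(v)\le -2$.
\end{definition}

Regard $S^2$ as the equator of $S^3$. Thicken the vertices to disjoint disks $D_v\subset S^2$, so that the edges become arcs between these disks, and put $L_v=\partial D_v$. For each edge $e$, take a thin disk perpendicular to $S^2$ that meets $S^2$ in a slight extension of $e$. Its boundary is the {\it crossing circle} $c_e$. The circles $L_v$ and $c_e$ form the flat augmented chainmail link of $G$ \cite[\S 2.3]{Agol}. We define $M_G$ by surgery with coefficient
\begin{itemize}
\item $\nu(v)$ on $L_v$,
\item $-\rho(e)$ on $c_e$, and
\item $-2$ on each of $k(v)$ small meridians of $L_v$.
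\end{itemize}

For an edge $e$ from $u$ to $v$, let $b_e=\mathbf 1_u-\mathbf 1_v\in\R^{V(G)}$. Put
$$Q_G=\operatorname{diag}\Bigl(\nu(v)+\frac{k(v)}2\Bigr)+\sum_e \frac{b_eb_e^T}{\rho(e)},\qquad \Delta(G)=\det Q_G\,\prod_v 2^{k(v)}\prod_e\rho(e).$$
Clearing the rows of the crossing circles and meridians shows that the linking matrix has determinant $\pm\Delta(G)$. The matrix $Q_G$ is positive definite, because $\nu(v)+k(v)/2>0$. Thus $M_G$ is a rational homology sphere, and $|H_1(M_G)|=\Delta(G)$.

\subsection{Minors}

Write $G-e$ for the deletion of an edge $e$. If $e$ is not a loop, write $G/e$ for its contraction, where the values of $\nu$ and of $k$ at the two endpoints are added. The following moves are those of \cite[\S\S 2.1, 3]{Agol}.

\begin{lemma}\label{moves}
Changing the coefficient of $c_e$ to $\infty$ gives $M_{G-e}$. If $e$ is not a loop, then changing it to $0$ gives $M_{G/e}$. If $e$ is a loop, then $M_G$ is the connected sum of $M_{G-e}$ and a lens space (possibly $S^3$).
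\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $e$ join $u$ to $v$. Slide $L_u$ over $L_v$ along $e$. Then $c_e$ is a $0$-framed meridian of $L_v$, and these two components cancel. What remains is the band sum of $L_u$ and $L_v$, with framing $\nu(u)+\nu(v)$.

If $e$ is a loop at $v$, close it up by a chord of $D_v$. A sphere perpendicular to $S^2$ along the resulting circle contains $c_e$. It meets the rest of the link in two points of $L_v$, which lie on the same side of $c_e$. Hence $c_e$ is a split unknot.
\end{proof}

\subsection{Facts about $L$-spaces}\label{facts}

\begin{enumerate}[(A)]
\item Spherical 3-manifolds are $L$-spaces, and so are connected sums of $L$-spaces \cite[\S 2]{OSlens}.
\item Let $Y,Y',Y''$ be Dehn fillings of one manifold along slopes at pairwise distance one. If $Y'$ and $Y''$ are $L$-spaces and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$, then $Y$ is an $L$-space \cite[Proposition 2.1]{OSlens}.
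\item An $L$-space has no co-oriented taut foliation \cite{OSgenus,Bowden,KR}. For the passage from our definitions to the smoother ones used there, see \cite{CalSmooth,CKR}.
\end{enumerate}

\section{Graphs without light sets give $L$-spaces}

In this section we adapt the inductions of \cite[Theorems 3.2 and 4.2]{Agol}.

\begin{theorem}\label{Lspace}
If the weighted graph $G$ has no light set, then $M_G$ is an $L$-space.
\end{theorem}

\begin{proof}
First let $G$ be a single vertex with no edges, and write $Z(\nu,k)$ for $M_G$. Its first homology has order $2^{k-1}(2\nu+k)$. The manifold $Z(\nu,3)$ is Seifert fibered over $S^2(2,2,2)$ and has finite first homology. So it is spherical, and is an $L$-space for every $\nu\ge -1$. If $k>3$, then the coefficients $-2$, $-1$, $\infty$ on one meridian give $Z(\nu,k)$, $Z(\nu+1,k-1)$, $Z(\nu,k-1)$ respectively. Since
$$2^{k-1}(2\nu+k)=2^{k-2}(2\nu+k+1)+2^{k-2}(2\nu+k-1),$$
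fact (B) and induction on $k$ show that every $Z(\nu,k)$ is an $L$-space. By (A), the theorem holds whenever $G$ has no edges.

Now we induct on $\sum_e\rho(e)$. Choose an edge $e$. A light set in $G-e$ or $G/e$ has a light preimage in $G$, so neither minor has one. If $e$ is a loop, we are done by Lemma \ref{moves} and (A).

Otherwise, let $Y_j$ be the manifold obtained by giving $c_e$ the coefficient $-j$. Thus $Y_{\rho(e)}=M_G$ and $Y_0=M_{G/e}$. With $Q=Q_{G-e}$, we have
$$j\det\bigl(Q+b_eb_e^T/j\bigr)=j\det Q+b_e^T\operatorname{adj}(Q)\,b_e .$$
The last term is positive, since $Q$ is positive definite. So the linking matrix of $Y_j$ has determinant $\pm(j\Delta(G-e)+C)$, where $C>0$ and the sign do not depend on $j$. This is a polynomial identity in $j$, and so holds at $j=0$ too. Therefore
$$|H_1(Y_{\rho(e)})|=|H_1(Y_{\rho(e)-1})|+|H_1(M_{G-e})|.$$
Both manifolds on the right are $L$-spaces by induction. The slopes $-\rho(e)$, $1-\rho(e)$, $\infty$ have pairwise distance one, so (B) applies.
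\end{proof}

\section{Tight trees give taut foliations}

\begin{definition}
A {\it tight tree} in $G$ is an induced subgraph $T$ which is a tree and satisfies $\deg_T(v)=\nu(v)+2$ at each of its vertices.
\end{definition}

We also write $T$ for its vertex set. A tight tree has at least two vertices and total weight $-2$, so it is light.

\begin{theorem}\label{foliation}
Let $G$ be a connected weighted graph with $n$ vertices and no loops or multiple edges. Suppose that $k(v)=4$ for all $v$, and that every edge has the same weight $\rho\ge 100n^2$. If $G$ contains a tight tree $T$, then $M_G$ has a co-oriented taut foliation.
\end{theorem}

The proof occupies this section. We first foliate the exterior of the part of the link that belongs to $T$, keeping the rest of the plane inside a leaf. We then add the other vertices one at a time, each by removing a thin slab of leaves.

Let $V=V(G)$. Choose a tubular neighborhood of $L_v$ containing its four meridians, and let $P_v$ be the result of the five surgeries inside it. For $W\subset V$, let $X_W$ be the exterior of $\bigcup_{w\in W}L_w$, surgered along $c_e$ for every edge $e$ with both ends in $W$. Then
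$$M_G=X_V\cup\bigcup_v P_v.$$

\subsection{Filling in the vertices}

Orient every $L_v$ as the boundary of $D_v$. Let $\lambda_v$ be its planar longitude, and $\mu_v$ its positive meridian. We parametrize the boundary torus at $v$ as $\lambda_v\times\R/x\Z$ for some $x>0$. The second factor is $\mu_v$, and we call its coordinate the {\it height}. A foliation of the torus transverse to the meridians has a {\it holonomy} $\beta\colon\R\to\R$, obtained by following the leaves once around $\lambda_v$.

We record one sign. Let $c$ be a meridian of $L_v$, oriented as $\mu_v$, and let $m$ be the meridian of $c$. In the complement of $c$, a longitude of $L_v$ which passes through $c$ is homologous to the sum of $m$ and a longitude which passes outside $c$. Surgery on $c$ with coefficient $-q$ kills $qm-c$. Hence:

\begin{quote}
$(*)$ Leaves parallel to this surgery slope descend along $m$ by $1/q$ of the length of $c$. So they rise by that much less along the inner longitude than along the outer one.
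\end{quote}

The next lemma belongs to the theory of horizontal foliations of Seifert spaces \cite{EHN,JN}. We include a proof of the case we need.

\begin{lemma}\label{fill}
Let a foliation of $\partial P_v$ be transverse to the meridians, with holonomy a diffeomorphism $\beta$. Suppose that
$$\nu(v)+1<\frac{\beta(z)-z}{x}<\nu(v)+3$$
for some $z\in\R$. Then it extends to a co-oriented foliation of $P_v$ in which every leaf meets $\partial P_v$.
\end{lemma}

\begin{proof}
Rescale so that $x=1$, and write $\nu=\nu(v)$. Let $\tau$ be translation by $1$. All maps below are increasing homeomorphisms of $\R$ that commute with $\tau$.

The manifold $P_v$ is a Dehn filling of the product of $\mu_v$ and a disk with five holes. Suppose that
$$\beta=\tau^{\nu}s_1s_2s_3s_4,\qquad s_i^2=\tau.$$
Foliate the product as a flat circle bundle, with these five factors as its holonomies around the holes. By $(*)$, the leaves on the five inner tori are closed curves of the surgery slopes, and we cap them with disks. So it is enough to find this factorization.

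Call $g$ {\it simple} if it has exactly two fixed points modulo $1$, one attracting and one repelling. We claim that $\tau g$ is then a product of two square roots of $\tau$. Let $p<q<p+1$ be fixed by $g$. Both $g|_{[p,q]}$ and $g^{-1}|_{[q,p+1]}$ move all interior points in the same direction. So they are conjugate by an increasing homeomorphism $f\colon[p,q]\to[q,p+1]$. Put $s=f$ on $[p,q]$ and $s=\tau f^{-1}$ on $[q,p+1]$. Then $s^2=\tau$ and $sgs^{-1}=g^{-1}$. Hence $(sg)^2=\tau$ and $\tau g=s\cdot sg$, as claimed.

It remains to write $\beta_0=\tau^{-\nu-2}\beta$ as a product of two simple maps. Since $|\beta_0(z)-z|<1$, there is a $p$ with $z,\beta_0(z)\in(p,p+1)$. Let $\eta$ be the simple lift of a M\"obius transformation with repelling point $p$ and attracting point $z$. Choose small intervals $J$ about $z$ and $U$ about $\beta_0^{-1}(p)$ which are disjoint modulo $1$. Take the multiplier of $\eta$ very large. Then, on the circle, $\eta\beta_0$ contracts the complement of $U$ into $J$, and its inverse contracts the complement of $J$ into $U$. The lift $\eta\beta_0$ maps $J$ into itself, because $\beta_0(J)\subset(p,p+1)$. So $\eta\beta_0$ is simple, and $\beta_0=\eta^{-1}\cdot\eta\beta_0$.
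\end{proof}

\subsection{Foliating the exterior of the tree}\label{tree}

Let $O$ be $S^2$ with the disks $D_v$, $v\in T$, removed. It misses the crossing circles of $T$, so it is a properly embedded surface in $X_T$.

\begin{lemma}\label{fibers}
$X_T$ fibers over the circle with fiber $O$, and the meridians are the vertical circles in its boundary. The monodromy is a product of powers of Dehn twists about disjoint curves $\gamma_e$, one for each edge $e$ of $T$. The curve $\gamma_e$ crosses $e$ once and misses the other edges of $T$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is one edge $e$, joining $u$ to $v$. Arrange that $L_u$ and $L_v$ are orbits of the circle action with axis $c_e$, and that $O$ is an invariant annulus. The orbits near $c_e$ are meridians of $c_e$, so integral surgery on $c_e$ creates no singular fiber. Hence $X_T\cong T^2\times I$. It is fibered by parallel copies of $O$, each of which meets $\mu_u$ and $\mu_v$ once. This is an open book with annular page, so its monodromy is a power of the twist about the core.

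A larger tree is a union of two smaller ones which share a vertex $v$ and occupy complementary intervals of the edges at $v$. They are separated by a circle in $S^2$ made of a chord of $D_v$ and an arc in $O$. The perpendicular sphere along this circle expresses the link as a connected sum along $L_v$, and $O$ as the boundary sum of the two pages. The lemma follows by induction, taking the connected sum of the open books.
\end{proof}

Root $T$ at a leaf. Let $w_1,\dots,w_\ell$ be the children of a vertex $v$, in the order in which $\lambda_v$ meets their edges after the edge to the parent. Define a list of symbols recursively by
$$\Lambda(v)=\bigl(y_*(v),\,y_0(v),\ b(w_1),\Lambda(w_1),y_1(v),\ \dots,\ b(w_\ell),\Lambda(w_\ell),y_\ell(v)\bigr).$$
Write $y_\dagger(v)=y_\ell(v)$ for its last entry. The list of the root has fewer than $4n$ entries. Realize them as a decreasing arithmetic progression in $(1/3,2/3)$, with step $\delta=1/(15n)$.

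For the edge $e$ from $v$ to its child $w=w_j$, choose an increasing diffeomorphism $g_e$ of $\R$, commuting with translation by $1$, such that
\begin{equation}\label{ge}
g_e(y_*(w))=y_\dagger(w),\qquad g_e(b(w))=b(w),\qquad g_e(y_{j-1}(v))=y_j(v)+1.
\end{equation}
We also require $g_e$ to be a translation within distance $\delta/3$ of each of these three points. This is possible, since in each of the chains
$$y_*(w)<b(w)<y_{j-1}(v)<y_*(w)+1,$$
$$y_\dagger(w)<b(w)<y_j(v)+1<y_\dagger(w)+1$$
all gaps are at least $\delta$.

Now foliate $O\times\R/\Z$. Away from thin bands around the edges of $T$, the leaves are horizontal. Across the band of $e$, in the direction in which $\lambda_v$ crosses it, the leaf that enters at height $z$ moves from $z$ to $g_e(z)$ by convex interpolation. The longitude $\lambda_w$ crosses this band in the opposite direction.

The map $g_e$ is the identity near $b(w)$. So the foliation is horizontal near $A_e\times\{b(w)\}$, where $A_e$ is a thin annulus about $\gamma_e$. Cut along this horizontal annulus and reglue by the power of a Dehn twist given by Lemma \ref{fibers}. This preserves the foliation. Doing so for every edge turns $O\times\R/\Z$ into $X_T$, with $O$ at height $0$. We have obtained a co-oriented foliation of $X_T$ in which every leaf meets the boundary.

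\subsection{Adding the other vertices}

We first choose the length $x_v$ of each meridian. Put $x_v=1$ for $v\in T$. For $u\notin T$, solve the linear equations
$$\frac1\rho\sum_{w\sim u}(x_w-x_u)=(\nu(u)+2)\,x_u .$$
The system is strictly diagonally dominant, so it has a unique solution. Since $G$ is connected, the minimum principle gives $x_u>0$. The equation at the largest $x_u$ gives $x_u\le n/\rho<1/2$. After a small perturbation, the $x_u$ with $u\notin T$ are distinct numbers in $(0,1/2)$, and
\begin{equation}\label{slope}
\nu(u)+1<\frac1{\rho x_u}\sum_{w\sim u}(x_w-x_u)<\nu(u)+3 .
\end{equation}
In particular, each $u\notin T$ has a neighbor $w$ with $x_w>x_u$.

We enlarge $W$ from $T$ to $V$, adding the vertices in decreasing order of $x_u$. Let $R_W\subset X_W$ be $S^2$ minus the disks $D_w$, $w\in W$, and minus thin bands around the edges with both ends in $W$. This surface contains all the remaining disks and edges. It meets $\partial X_W$ in arcs, which we call {\it corners}.

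\begin{lemma}\label{add}
At each stage, $X_W$ has a co-oriented foliation transverse to its boundary with the following properties.
\begin{enumerate}
\item The torus at $w\in W$ is parametrized as $\lambda_w\times\R/x_w\Z$. The foliation is transverse to its meridians, and is horizontal over its corners.
\item There is an embedded product $R_W\times(-h,h)$ whose slices lie in leaves, with $R_W$ as the slice at $0$. Along the corners, its second coordinate is the height in (1). Moreover $x_u<2h\le x_w$ for all $u\notin W$ and $w\in W$.
\item For $w\in T$, the holonomy at $w$ is the cyclic product of the maps $g_e^{\pm1}$, with a translation by $(x_u-x_w)/\rho$ inserted for each neighbor $u\in W\setminus T$. For $w\in W\setminus T$, it is translation by the sum of $(x_u-x_w)/\rho$ over the neighbors $u\in W$.
\item For edges outside $T$, the cores of the surgeries on the crossing circles are transverse to the foliation. Every leaf meets one of these cores or $\partial X_W$.
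\end{enumerate}
\end{lemma}

\begin{proof}
For $W=T$, use the foliation of Section \ref{tree} with $h=1/4$. Suppose that the lemma holds for $W$, and let $u$ be the next vertex. Let $e_1,\dots,e_d$ be its edges to vertices $w_1,\dots,w_d$ of $W$. Then $d\ge1$, and the numbers
$$a_i=(x_{w_i}-x_u)/\rho$$
are positive.

{\it Step 1: drill the crossing circles.} Attach a collar to $\partial X_W$ with the product foliation, and extend $R_W$ and the edges across it. Over the extension of a corner at $w$, the manifold is a product with $\R/x_w\Z$ and the leaves are horizontal. Choose a point $p_i$ of $e_i$ in the collar. Slide $c_{e_i}$ along $e_i$, dragging a finger of $D_u$ with it, until it is the vertical circle over $p_i$. Now $D_u\subset R_W$ is a disk containing $p_1,\dots,p_d$. Drill out the vertical circles, and let $D^\circ$ be what is left of $D_u$.

Let $\sigma_i$ be a thin strip along the rest of $e_i$, from the hole at $p_i$ to $\partial X_W$. It crosses $\partial D_u$ once. Let $t$ be a coordinate across $\sigma_i$ which increases along $\lambda_u$. Put $\omega_i=f_i(t)\,dt$, where $f_i\ge0$ is a bump function with integral $a_i$. Over $\sigma_i$, replace the horizontal foliation by the one given by $dz=\omega_i$, where $z$ is the height. Since $\lambda_{w_i}$ crosses $\sigma_i$ in the opposite direction to $\lambda_u$, this inserts a translation by $-a_i$ in the holonomy at $w_i$.

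{\it Step 2: remove a slab.} On $D^\circ\times(-h,h)$, the foliation is now given by $dz=\omega$, where $\omega=\sum\omega_i$. Along $\partial D_u$ the form $\omega$ is non-negative and has positive integral. So there is an arbitrarily small function $\varphi$ on $D_u$ such that $\omega-d\varphi$ is positive along $\partial D_u$. Remove the slab
$$\{(p,z): p\in D^\circ,\ |z-\varphi(p)|<x_u/2\}$$
and take the closure along its side. Glue the bottom face of the cavity to the top face by vertical translation through $x_u$.

Removing the slab is the same as drilling out $L_u$ and cutting along $D^\circ$, and the gluing repairs the cut. So the net effect is to drill out $L_u$. The side of the slab closes up to the new boundary torus $\lambda_u\times\R/x_u\Z$, and its vertical segments become meridians.

The gluing preserves $dz-\omega$, so the leaves and their co-orientations match. The only place that needs attention is the curve where the top and bottom of the side are identified. There two sectors of angle $3\pi/2$ are joined into one sector, which we straighten to a half-plane. The leaves are transverse to this curve by the choice of $\varphi$. Hence the foliation near the curve is a product of half-planes, and is nonsingular and transverse to the boundary. On the new torus it is given by $dz=\omega$, so its holonomy is translation by $\sum a_i$.

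{\it Step 3: fill the crossing circles.} The vertical circles around $p_i$ now have length $x_{w_i}-x_u=\rho a_i$. The circle $c_{e_i}$ links $L_{w_i}$ positively and $L_u$ negatively. Thus its meridian $m_i$ circles $p_i$ in the opposite sense to $\lambda_u$, and the leaves descend by $a_i$ along $m_i$. By $(*)$, they are closed curves of slope $-\rho$. Cap them with meridian disks. We now have a foliation of $X_{W\cup\{u\}}$.

Properties (1) and (3) follow from the construction. The surface $R_{W\cup\{u\}}$ lies outside $D_u$ and the strips $\sigma_i$. So (2) holds for any $h'$ such that $2h'$ is smaller than $x_u-2\max|\varphi|$ and larger than all the later lengths. Such an $h'$ exists if $\varphi$ is small.

For (4), follow an old leaf from a given point towards $\partial X_W$ or an old core. The path survives unless it reaches a strip or the slab. From a point over a strip we can run along the strip, at constant height, until we reach the boundary or the slab. The side of the slab lies in the new boundary. From the glued face of the slab we can follow a path in $D^\circ$ on which $\omega$ vanishes, until we reach a hole. Along this path the height changes only by jumps across the slab, so we remain in $D^\circ\times(-h,h)$. The leaf then meets a new core.
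\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
Take the foliation of $X_V$ from Lemma \ref{add}. We check the hypothesis of Lemma \ref{fill} at each vertex. Outside $T$ it is \eqref{slope}.

Let $v\in T$, and at first ignore the inserted translations. If $v$ is not the root, it has $\ell=\nu(v)+1$ children, because $T$ is tight. Start at height $y_0(v)$ just after the edge to the parent, and go around $\lambda_v$. By \eqref{ge}, the edges to the children take us to the heights
$$y_1(v)+1,\quad y_2(v)+2,\quad\dots,\quad y_\ell(v)+\ell.$$
The edge to the parent then takes us to $y_*(v)+\ell$. The total rise is $\nu(v)+1+\delta$. If $v$ is the root, then $\nu(v)=-1$, and the rise from $y_0(v)$ to $y_1(v)+1$ is between $2/3$ and $1$.

The inserted translations have total size less than $n/\rho<\delta/3$. Each $g_e^{\pm1}$ is a translation within $\delta/3$ of the point at which we applied it. So the insertions change the rise by less than $\delta/3$, and it stays in $(\nu(v)+1,\nu(v)+3)$.

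Lemma \ref{fill} now extends the foliation over every $P_v$. Each leaf meets a core of a crossing circle or a torus $\partial P_v$, and in the second case it meets a meridian of that torus. These curves are closed transversals, so the foliation is taut.
\end{proof}

\section{Finding light sets is NP-hard}

We use the theorem of de Berg and Khosravi that {\it planar monotone 3-SAT} is NP-complete \cite{dBK}. An instance is a formula $\Phi$ with at most three literals per clause, given with a planar drawing of its incidence graph. The variables lie on a line. The clauses above the line contain only unnegated variables, and those below it contain only negated ones. By repeating literals, we may assume that each clause has exactly three edges.

\begin{theorem}\label{reduction}
From $\Phi$ one can construct, in polynomial time, a connected graph $G\subset S^2$ without loops or multiple edges, and weights $\nu(v)\ge-1$, such that:
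\begin{enumerate}[(a)]
\item if $\Phi$ is satisfiable, then $G$ contains a tight tree;
\item if $G$ has a light set, then $\Phi$ is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass through a planar form of the problem of finding a path that avoids forbidden pairs, whose general form was shown to be NP-complete in \cite{GMO}.

Draw an embedded arc $\alpha$ through all the vertices of the incidence graph, crossing its edges transversely elsewhere. At each variable, $\alpha$ should have the unnegated occurrences on one side and the negated ones on the other. At each clause, it should have two edges on one side and one on the other. To do this efficiently, take a polygonal drawing in which the vertices lie in disjoint vertical strips. Let $\alpha$ cross the strips in order, using a bounded number of segments in each. It then meets the drawing in polynomially many points.

Replace $\alpha$ by a plane graph $H$, which is a chain of blocks, one for each of these points. Call the vertices of $H$ {\it joints}. The last joint of each block is the first joint of the next, and the two ends of the chain are $j_-$ and $j_+$. There are two kinds of block.
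\begin{itemize}
\item At a variable or a crossing point we put a {\it switch}. It has two joints, connected by two edges, one facing each side of $\alpha$. At a variable, the edge on the side of the unnegated occurrences is labeled {\it false}, and the other is labeled {\it true}.
\item At a clause we put a {\it fork}. It has joints $j_0,j_1,j_2$, edges $A,A'$ from $j_0$ to $j_1$, edges $B,B'$ from $j_1$ to $j_2$, and an edge $C$ from $j_0$ to $j_2$. The edges $A$ and $B$ face the side of $\alpha$ with two literals, and $C$ faces the other side. The edges $A',B',C$ bound a face.
\end{itemize}
The arc $\alpha$ cuts the incidence graph into arcs. Attach each end of each of these to the midpoint of the edge of $H$ that faces it. At a fork, the three arcs go to $A$, $B$ and $C$. Add one more arc in each fork, from $A'$ to $B'$, inside the face that they bound with $C$. All these arcs have disjoint interiors. We say that two edges of $H$ {\it conflict} if an arc joins them. A {\it free path} is an embedded path in $H$ from $j_-$ to $j_+$ with no two conflicting edges.

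\smallskip
{\it Claim: $\Phi$ is satisfiable if and only if there is a free path.}
\smallskip

A free path uses exactly one edge of each switch, so it assigns a value to each variable. In a fork it cannot use both $A'$ and $B'$, so it uses one of $A$, $B$, $C$. Follow the corresponding edge of the incidence graph from the clause to its variable. The conflicts force each switch along the way to use its edge on the side of the variable. So at the variable, the path avoids the edge whose label makes this literal false. Hence every clause is satisfied.

Conversely, take a satisfying assignment and select one true literal in each clause. At each variable, use the edge labeled by its value. In each fork, use $AB'$, $A'B$ or $C$, according to the selected literal. At a crossing point, use the edge on the side of the variable if the literal is selected, and the edge on the side of the clause if it is not. This path is free, and the claim follows.

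Now define $G$ as the union of $H$ and the arcs, with a new vertex at the midpoint of each edge of $H$ (an {\it option}) and of each arc (a {\it peg}). The weights are as follows:
\begin{itemize}
\item $j_-$, $j_+$ and all pegs have weight $-1$;
\item all other joints have weight $0$;
\item the weight of an option is the number of pegs adjacent to it.
\end{itemize}

Given a free path, let $T$ consist of its joints and options, together with the pegs adjacent to these options. Each such peg has exactly one neighbor in $T$. So $T$ is an induced tree, and $\deg_T(v)=\nu(v)+2$ for each kind of vertex. This proves (a).

For (b), let $S$ be light. Let $p$ be the number of pegs in $S$, and let $q$ be the number of edges of $G$ that join an option in $S$ to a peg. Then
$$\nu(S)=q-p-|S\cap\{j_-,j_+\}|.$$
The set $S$ is connected and has more than one vertex, so each of its pegs has a neighbor in $S$. Thus $q\ge p$. Since $\nu(S)\le-2$, both $j_-$ and $j_+$ lie in $S$, and $q=p$. This equality says that every peg adjacent to an option of $S$ lies in $S$ and has only one neighbor there. So no two options of $S$ conflict, and $S$ remains connected when its pegs are removed. Therefore $S$ contains a free path.
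\end{proof}

\section{Recognizing $L$-spaces is coNP-hard}

\begin{theorem}\label{main}
There is a polynomial time algorithm which turns an instance $\Phi$ of planar monotone 3-SAT into a triangulated rational homology 3-sphere $Y_\Phi$, such that the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is satisfiable;
\item $Y_\Phi$ has a co-oriented taut foliation;
\item $Y_\Phi$ is not an $L$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the graph of Theorem \ref{reduction}, and let $n$ be its number of vertices. Set $k(v)=4$ and $\rho(e)=100n^2$ throughout, and put $Y_\Phi=M_G$. The surgery link has a diagram with $O(n)$ crossings, and its coefficients are integers of size $O(n^2)$. One can triangulate its exterior in polynomial time \cite{HLP}, and then perform the fillings with layered solid tori of polynomial size.

Theorems \ref{reduction}(a) and \ref{foliation} show that (i) implies (ii). Fact (C) shows that (ii) implies (iii). If (iii) holds, then $G$ has a light set by Theorem \ref{Lspace}, and (i) follows from Theorem \ref{reduction}(b).
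\end{proof}

\begin{cor}\label{hard}
For triangulated rational homology 3-spheres $Y$:
\begin{enumerate}
\item deciding whether $Y$ is an $L$-space is coNP-hard;
\item deciding whether $Y$ has a co-oriented taut foliation is NP-hard;
\item computing $\dim\widehat{HF}(Y;\mathbb F_2)$ is NP-hard.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{coNP}$, neither being an $L$-space nor having no co-oriented taut foliation can always be certified in polynomial time.
\end{cor}

\begin{proof}
Parts (1) and (2) are immediate from Theorem \ref{main}. Part (3) follows from (1), since $|H_1(Y)|$ can be computed in polynomial time. Finally, if a coNP-hard problem lies in NP, then $\mathrm{NP}=\mathrm{coNP}$.
\end{proof}

{\bf Remark:} Conditions (ii) and (iii) agree on the manifolds $Y_\Phi$. So the corollary does not depend on the $L$-space conjecture, and the problems remain hard under the promise that the input is either an $L$-space or tautly foliated.

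\section{Conclusion}

Several questions are left open by the construction.

\begin{enumerate}
\item
Do the two problems remain hard for hyperbolic manifolds? The Seifert pieces $P_v$ are used twice here: they keep $Q_G$ positive definite under deletion, and they absorb the holonomy in Lemma \ref{fill}.

\item
Is $\pi_1(Y_\Phi)$ left-orderable exactly when $\Phi$ is satisfiable, as the $L$-space conjecture predicts? This would make left-orderability of 3-manifold groups NP-hard. Can the argument of \cite{Nie} be extended to graphs without light sets?

\item
For rational homology spheres, does the existence of a co-oriented taut foliation lie in NP? Does the failure to be an $L$-space? A positive answer would make the corresponding bound in Corollary \ref{hard} sharp.

\item
Can $L$-spaces of bounded Heegaard genus be recognized in polynomial time?

\item
Is it hard to decide whether the double branched cover of a given link is an $L$-space?
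\end{enumerate}

\end{document}
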